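\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Distributed goodness-of-fit testing\\ with many observations per machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing uniformity on $d$ symbols when each machine holds $n$
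observations and communication is limited. For one message of $b$ bits per
machine we find the minimax separation rates, with and without shared
randomness, for all values of the parameters. We also determine, up to
universal constants, the total number of bits needed under unrestricted
interaction.
\end{abstract}

\section{Introduction}

This paper is about the amount of communication needed to test whether data
held by many machines come from a given discrete distribution. When every
machine holds one observation and sends one message, the answer is known from
the work of Acharya, Canonne and Tyagi \cite{ACT}, extended to sequential
protocols in \cite{ACLST}. Usually a machine holds many observations, and it
then has to decide what to tell about them.

For that situation only partial results are available. The papers
\cite{FMO,MMO} treat messages of one or a few bits. Vuursteen \cite{V}
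considers $m$ machines with $n$ observations on $d$ symbols and shows, by
asymptotic equivalence, that the Gaussian rates of \cite{SVZ} apply if
$n\gg m^2d^2\log^2d$. These rates look quite different from those for $n=1$.
Matching bounds in between have been missing, see \cite{V} and the recent
discussion in \cite{CN}. The corresponding estimation problem is studied in
\cite{ACLSTest}.

A second question was raised by Diakonikolas, Gouleakis, Kane and Rao
\cite{DGKR}. In their model a central machine may put yes/no questions to as
many machines as it likes, and the cost is the number of questions. To detect
an $\ell_1$-distance $\rho$ they give procedures of cost
$\sqrt{d\log d/n}/\rho^2$ and $d\log d/(n^2\rho^4)$, in certain ranges of the
parameters. Their lower bounds forbid returning to a machine, and even then
they match only for $n\ll\rho^{4/3}d^{0.3}$. They leave lower bounds in the
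general model as an open problem.

We settle both questions up to universal constants. Two ideas are taken from
the work of Szab\'o and van Zanten \cite{SZ} on distributed regression. The
first, which they develop from \cite{ZDJW}, is to truncate the local
likelihood ratios and then bound the information in a message by a small
multiple of its length. The second is to split the machines into groups that
report on different parts of the parameter. Testing requires more than a bound
on the information about the parameter, since what matters is how much the
messages of some machines predict about the data of another. We reduce this
second-order quantity to first-order bounds of the type in \cite{SZ}. In the
interactive case the reduction extends a two-party argument of Hadar, Liu,
Polyanskiy and Shayevitz \cite{HLPS} to many parties.

The rates are not simply an interpolation between the two known cases. If $n$
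is close to $d$, then a symbol that occurs unusually often in a local sample
carries more information per bit than a typical one. Our procedures exploit
this by reporting most frequent symbols, and the resulting logarithmic gain
turns out to be optimal.

\subsection{Notations}
We write $a\lesssim a'$ if $a\le Ca'$ for a universal constant $C$, and
$a\asymp a'$ if also $a'\lesssim a$. The constants $c,C$ may differ between
occurrences. Logarithms are natural, and $H$, $I$, $\KL$ denote entropy, mutual
information and Kullback--Leibler divergence. The operator and Frobenius norms
are $\|\cdot\|$ and $\|\cdot\|_F$. We write $\mu(f)=\int f\,d\mu$.

A vector $W$ is $s^2$-subgaussian if
$\E e^{\langle v,W\rangle}\le e^{s^2\|v\|^2/2}$ for all $v$. We use two standard
consequences. For $A\succeq0$ with $s^2\tr A$ small,
$\E e^{W^TAW}\le e^{Cs^2\tr A}$. If $W$ is $s^2$-subgaussian under $\nu$, then
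the variational formula for $\KL$ gives
\begin{equation}\label{eq:dv}
\|\mu(W)\|^2\le2s^2\KL(\mu,\nu).
\end{equation}

\section{Main results}

Every local machine holds $n\ge1$ independent observations from a distribution
$p$ on $\{1,\dots,d\}$, $d\ge2$. Let $p_0$ be the uniform distribution. A
procedure \emph{detects $\rho$} if it tests $p=p_0$ against
$\|p-p_0\|_1\ge\rho$ with both error probabilities at most $1/3$. Throughout,
$0<\rho\le1/3$. By Goldreich's reduction \cite{G}, which acts on each observation
separately, our upper bounds hold for any other known null distribution too.

The rates are expressed in terms of
\[
\lambda=\frac nd,\qquad r=\frac dn,\qquad h_0=\log(e+r),\qquad
\gamma(h)=1+\frac{rh}{\log^2(e+rh)}.
\]
The function $\gamma$ is increasing, $\gamma(th)\le t\gamma(h)$ for $t\ge1$, and
$\gamma(h_0)\asymp(1\vee r)/h_0$. It measures the information per bit in naming
a symbol whose count has tail probability about $e^{-h}$.

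\subsection{Minimax lower bounds for one-shot procedures}

In a \emph{one-shot} procedure each of $m$ machines sends $b\ge1$ bits to a
central machine, which decides. With \emph{local randomness} a message depends
on the sender's data and private coins. With \emph{shared randomness} all
machines also see a common random variable, independent of the data. Put
$h_1=h_0\vee(b\wedge\log(d/b))$ and
\begin{align*}
D_{\sh}&=\min\{2^b,\,d,\,b\gamma(h_0)\},&
\rho_{\sh}^2&=\frac{d}{mn\sqrt{D_{\sh}}}\wedge\sqrt{\frac{d}{mn(n-1)}},\\
D_{\loc}&=\min\{2^b,\,d,\,b\gamma(h_1)\},&
\rho_{\loc}^2&=\frac{d^{3/2}}{mnD_{\loc}}\wedge\sqrt{\frac{d}{mn(n-1)}}.
\end{align*}
For $n=1$ the last term is infinite.

\begin{theorem}\label{thm:lb}
There is a universal $c>0$ such that no one-shot procedure with shared
randomness detects $\rho$ if $\rho^2\le c\rho_{\sh}^2$, and none with local
randomness does if $\rho^2\le c\rho_{\loc}^2$.
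\end{theorem}
\begin{proof}See Section \ref{sec:lb}.\end{proof}

\subsection{Rate-optimal one-shot procedures}\label{sec:scheme}

The last term in the rates is attained by letting each machine send one bit
about the number of coincidences in its sample. For the first term we use the
following reports.

Give each symbol $k$ a \emph{twin} $k'$. A machine replaces each observation,
independently with probability $1/2$, by a uniformly chosen twin. Thus $k$ has
probability $p(k)/2$ and $k'$ has probability $1/(2d)$. A \emph{slot} consists
of $\ell$ symbols and their twins. The \emph{report} on a slot is its most
frequent element, with ties broken at random, or ``empty'' if no element
occurs. Each machine reports on $J$ disjoint slots, which cover $L=J\ell$
symbols. With shared randomness all machines use one random set of $L$ symbols.
With local randomness we form $d/L$ groups of machines that together cover the
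alphabet. The central machine compares the frequencies of the reports with
their null values. The choice of $\ell$ and $J$ is given in the proof.

\begin{theorem}\label{thm:ub}
There is a universal $C$ such that some one-shot procedure with shared
randomness detects $\rho$ if $\rho^2\ge C\rho_{\sh}^2$, and some one-shot
procedure with local randomness does if $\rho^2\ge C\rho_{\loc}^2$.
\end{theorem}
\begin{proof}See Section \ref{sec:ub}.\end{proof}

Evaluating the formulas gives the following picture.

\begin{corollary}
The minimax separation rates are $\rho_{\sh}$ and $\rho_{\loc}$, where
\begin{enumerate}[label=(\roman*)]
\item if $n\le d^{1-a}$ for a fixed $a>0$, then
$D_{\sh}\asymp D_{\loc}\asymp\min\{2^b,d,bd/(n\log d)\}$, with constants
depending on $a$;
\item if $n\ge d$, then $D_{\sh}\asymp b\wedge d$, and if $n\ge d\log d$, then
also $D_{\loc}\asymp b\wedge d$;
\item if $n=d$ is large and $\log d\le b\le\sqrt d$, then
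$D_{\loc}\asymp b\log d/(\log\log d)^2$.
\end{enumerate}
\end{corollary}

For $n=1$, case (i) gives the rates of \cite{ACT}. Case (ii) extends the rates
of \cite{V} to a range that does not depend on $m$. Case (iii) shows that with
local randomness they fail at $n=d$.

\subsection{Interactive distributed testing}

An \emph{interactive} procedure has an unlimited supply of local machines. The
central machine repeatedly selects one and asks a yes/no question about its
data. The selection and the question may be random and may depend on all
earlier answers, and a machine may be revisited at will. The cost is the maximal
number of questions. This is the general blackboard model of \cite{DGKR}. Put
$\gamma_*=\gamma(\log(e+d))$.

\begin{theorem}\label{thm:int}
The smallest cost of an interactive procedure that detects $\rho$ is, up to
universal constant factors,
\[
1\vee\Big(\frac{d}{n\rho^2\sqrt{\gamma_*}}\wedge\frac{d}{n^2\rho^4}\Big).
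\]
It is attained by a procedure that never returns to a machine.
\end{theorem}
\begin{proof}See Sections \ref{sec:intlb} and \ref{sec:intub}.\end{proof}

For $n\le d^{1-a}$ the first term in the minimum is of order
$\sqrt{d\log d/n}/\rho^2$. So whenever this term is the smaller one, the first
upper bound of \cite{DGKR} cannot be improved by any amount of interaction. The
logarithm in their second upper bound is not needed. The theorem concerns the
total cost; we do not determine the rates for interaction with a separate
budget for each machine.

\section{Proofs for one-shot procedures}

\subsection{Proof of Theorem \ref{thm:lb}}\label{sec:lb}

We use the alternatives of Paninski \cite{P}. Let $K=\lfloor d/2\rfloor$. For
$\eps\le1$ and $\theta\in[-1,1]^K$ put
\[
p_\theta(2k-1)=(1+\eps\theta_k)/d,\qquad p_\theta(2k)=(1-\eps\theta_k)/d,
\]
and let a leftover symbol keep mass $1/d$. Let $Z_k$ be the count of $2k-1$
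minus the count of $2k$ in a local sample. For the message $Y_i$ of machine $i$,
with any shared randomness fixed, define under $p_0$
\[
G_i=\E_0\big[\E_0(Z\mid Y_i)\,\E_0(Z\mid Y_i)^T\big].
\]
The next lemma is proved in Section \ref{sec:fisher}.

\begin{lemma}\label{lem:fisher}
We have $\|G_i\|\lesssim\lambda$, $\tr G_i\lesssim\lambda D_{\loc}$ and
$\|G_i\|_F^2\lesssim\lambda^2D_{\sh}$.
\end{lemma}

The likelihood ratio of a local sample is
$1+\eps\langle\theta,Z\rangle+R_\theta$, with orthogonal summands. With
$\omega=2\eps^2\langle\theta,\theta'\rangle/d$,
\[
\E_0R_\theta R_{\theta'}=\phi(\omega):=(1+\omega)^n-1-n\omega\ge0.
\]
Let $a_i=\eps^2\theta^TG_i\theta'$, and let $k_i(\theta,\theta')$ be the null
inner product of the likelihood ratios of $Y_i$ at $\theta$ and $\theta'$.
Conditional expectation is a contraction and $\|f+g\|^2\le2\|f\|^2+2\|g\|^2$.
Hence $0\preceq k_i\preceq1+2a_i+2\phi(\omega)$ as positive semidefinite
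kernels. By the Schur product theorem this order is preserved under products.
So for independent $\theta,\theta'$ from any prior, the $\chi^2$-divergence of
the mixture law of the messages from their null law satisfies
\[
1+\chi^2=\E\prod_ik_i(\theta,\theta')\le\E\prod_i\big(1+2a_i+2\phi(\omega)\big).
\]
With $y=\sqrt{n(n-1)}|\omega|$ we have $2\phi(\omega)\le y^2e^{2y}$. Treating
$|a|\le1/4$ and $|a|>1/4$ separately gives
$|1+2a+2\phi(\omega)|\le\exp(2a+16a^2+Cy^2)$. Thus, with $G=\sum_iG_i$,
\begin{equation}\label{eq:chi}
1+\chi^2\le\E\exp\Big(2\eps^2\theta^TG\theta'+16\sum_ia_i^2+Cmn^2\omega^2\Big).
\end{equation}
For $n=1$ we have $0\le k_i=1+a_i\le e^{a_i}$, and the exponent can be replaced
by $\eps^2\theta^TG\theta'$.

Take $\eps=3\rho$. Both priors below are $O(1)$-subgaussian and give
$\|p_\theta-p_0\|_1\ge\rho$. By H\"older's inequality we may treat the three
terms in \eqref{eq:chi} separately, each multiplied by $3$, and replace
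$\sum_ia_i^2$ by a single $ma_i^2$. Given $\theta'$, both $a_i$ and $n\omega$ are
$O(\eps^4n^2/d)$-subgaussian. For $n\ge2$ the assumption gives
$m\eps^4n^2/d\lesssim c^2$, so the last two terms contribute factors $1+O(c^2)$.

With shared randomness let $\theta$ be uniform on $\{\pm1\}^K$. Integrating over
$\theta$ and then over $\theta'$ bounds the remaining factor by
$\exp(C\eps^4\|G\|_F^2)$, where
$\eps^4\|G\|_F^2\lesssim\eps^4m^2\lambda^2D_{\sh}\lesssim c^2$.

With local randomness the prior may depend on $G$. At least half of the indices
satisfy $G_{kk}\le g:=2\tr G/K$; set $\theta_k=0$ for the others. We may assume
$g>0$. The main theorem of \cite{BDGL} states that for vectors $v_k$ of norm at
most one there are random signs $\theta_k$ such that $\sum\theta_kv_k$ is
$40$-subgaussian. Apply it to $v_k=(e_k,g^{-1/2}G^{1/2}e_k)/\sqrt2$, with $e_k$
the unit vectors. Then $\theta$ is $O(1)$-subgaussian and $G^{1/2}\theta$ is
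$O(g)$-subgaussian. The remaining factor is at most $\exp(C\eps^4g^2K)$, where
$\eps^4g^2K\lesssim\eps^4m^2\lambda^2D_{\loc}^2/d\lesssim c^2$.

In both cases the total variation distance is $O(c)$, which is less than $1/3$
for small $c$. \qed

\subsection{Proof of Theorem \ref{thm:ub}}\label{sec:ub}

Mixing in uniform draws from additional symbols, we may assume that $d$ is a
power of two. This changes $\rho$ and the rates by constant factors. We run
several tests on disjoint sets of $\asymp m$ machines and reject if one of them
does. Suppose that the level of a test can be made arbitrarily small by
enlarging $C$, while its power stays above a positive constant. Then a bounded
number of repetitions brings both errors below $1/100$, so such tests suffice.

Write $p(k)=(1+x_k)/d$ and $\chi=d^{-1}\sum x_k^2\ge\rho^2$. Lemma
\ref{lem:tests} gives two preliminary tests, for some constant $C_1\ge1$.
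\begin{enumerate}[label=(T\arabic*)]
\item If $n\ge\sqrt d$, a single machine detects $\chi\ge C_1\sqrt d/n$. This is
part (a), applied to the indicator vectors of its observations.
\item With shared randomness, $m\ge C_1$ one-bit messages detect
$\chi\ge C_1r/m$. Indeed, by the Paley--Zygmund inequality a uniformly random set
$A$ has $(p(A)-p_0(A))^2\gtrsim\chi/d$ with probability $\gtrsim1$, and part (b)
applies.
\end{enumerate}
If $\rho^2\ge C_1\sqrt d/n$, then (T1) suffices. Otherwise the assumption of the
theorem forces $m$ to exceed a large constant. If the rate equals its last term,
we finish by Lemma \ref{lem:tests}(c). So we assume that it equals its first term.

Let $q_k,q_{k'}$ be the probabilities that $k,k'$ are reported in a given slot.
Their null value is
$q_0=(1-(1-\ell/d)^n)/(2\ell)\asymp\lambda\wedge\ell^{-1}$. For a large constant
$C_0$ we use two settings of $\ell$ and of a sensitivity $\zeta\ge1$:
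\begin{enumerate}[label=(\Alph*)]
\item $\ell\le1\vee r$ and $\zeta=1\vee\sqrt\lambda$. Here $q_0\zeta^2\asymp\lambda$.
\item $C_0(\lambda+h_0)\le h\le\log d$, $\ell$ is the largest power of two not
exceeding $e^{h/2}$, and $\zeta=h/\log(e+rh)$. Here $q_0\asymp1/\ell$ and
$\zeta^2\asymp h\lambda\gamma(h)$.
\end{enumerate}
The next lemma is proved in Section \ref{sec:reports}.

\begin{lemma}\label{lem:reports}
\begin{enumerate}[label=(\alph*)]
\item We have $x_k(q_k-q_{k'})\ge0$. In settings (A) and (B), if $x_k\le0$ and
$q_{k'}\ge q_0/2$, then $q_{k'}-q_k\gtrsim q_0(1\wedge\zeta|x_k|)$.
\item The indicator vector of a machine's reports on disjoint slots has mean $q$
and covariance matrix $\preceq4\diag(q)$.
\end{enumerate}
\end{lemma}

Whether or not $q_{k'}\ge q_0/2$, part (a) implies
\begin{equation}\label{eq:signal}
(q_k-q_0)^2+(q_{k'}-q_0)^2\gtrsim q_0^2\zeta^2(x_k^-\wedge\zeta^{-1})^2 .
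\end{equation}
Put $F(a)=d^{-1}\sum_k(x_k^-\wedge a)^2$. The negative parts $x_k^-\le1$ have
average at least $\rho/2$, and at most a fraction $F(a)/a^2$ of them exceed $a$.
By Cauchy--Schwarz, $\rho/2\le\sqrt{F(1)}$ and
$\rho/2\le\sqrt{F(a)}(1+\sqrt\chi/a)$. Hence
\begin{equation}\label{eq:F}
F(a)\gtrsim\rho^2\qquad\text{if $a=1$ or $\chi\lesssim a^2$.}
\end{equation}
If $\zeta>1$, then $n\ge\sqrt d$ and $\zeta^2\sqrt d/n\lesssim1$; in (B) this
follows from $r\le d^{1/C_0}$ and $\zeta\le\log d$. By (T1) we may therefore
assume that
\begin{equation}\label{eq:flat}
\zeta=1\quad\text{or}\quad\zeta^2\chi\lesssim1 .
\end{equation}
Then $F(1/\zeta)\gtrsim\rho^2$, and in particular $\zeta\rho\lesssim1$.

We use (B) with $h=h_1$ if the randomness is local and
$h_1\ge C_0(\lambda+h_0)$. Otherwise we use (A), with $\ell$ the largest power of
two not exceeding $1\vee(r\wedge2^{b-2})$. Let $J$ be the largest power of two
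not exceeding $(d/\ell)\wedge(1\vee b/\log_2(4\ell))$. The $J$ reports fit in $b$
bits unless $b=1$. In that case $\ell=J=1$ and we let two machines send one
coordinate of the indicator vector each, which preserves Lemma
\ref{lem:reports}(b).

In (A) we have $L\gtrsim D_{\sh}$. Also $D_{\loc}\asymp D_{\sh}$ if
$h_1<C_0(\lambda+h_0)$. In (B) we have $J\asymp b/h$ and
$L\gtrsim b\gamma(h)$. So with $D$ the relevant one of $D_{\sh},D_{\loc}$,
\begin{equation}\label{eq:D}
L\gtrsim D,\qquad Lq_0\zeta^2\gtrsim\lambda D .
\end{equation}

Suppose that $N$ symbols are covered, each by $M$ machines, and that
$\sum(x_k^-\wedge\zeta^{-1})^2\gtrsim N\rho^2$ over these symbols. By
\eqref{eq:signal} and $\zeta\rho\lesssim1$, Lemma \ref{lem:tests}(a) applies as soon as
\begin{equation}\label{eq:need}
Mq_0\zeta^2\rho^2\sqrt N\quad\text{exceeds a large constant.}
\end{equation}

With local randomness $N=d$ and $M\asymp mL/d$. The number $M$ is large by
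\eqref{eq:D}, since $Cd^{3/2}/(mnD)\le\rho^2<C_1\sqrt d/n$. The quantity in
\eqref{eq:need} is $\gtrsim m\lambda D\rho^2/\sqrt d\ge C$.

With shared randomness $N=L$ and $M\asymp m$, and the quantity in
\eqref{eq:need} is $\asymp m\lambda\rho^2\sqrt L\gtrsim C$. It remains to check
that the random set contains enough signal. By (T2) we may assume
$\chi\le C_1r/m\le\rho^2L$. For $a=\zeta^{-1}\wedge\rho\sqrt L$ we then have
$F(a)\gtrsim\rho^2$ by \eqref{eq:F}, and so $a^2\lesssim LF(a)$. The sum of
$(x_k^-\wedge a)^2$ over the random set has mean $LF(a)$ and second moment
$\lesssim(LF(a))^2$. By the Paley--Zygmund inequality it is $\gtrsim L\rho^2$
with probability $\gtrsim1$. \qed

\section{Proofs for interactive procedures}

\subsection{Proof of the lower bound in Theorem \ref{thm:int}}\label{sec:intlb}

Put $\eps=\rho d/(2K)\le1/2$, $\delta^2=\eps^2\lambda$ and
$\Lambda=(e+r)^{1/8}$. A procedure that detects $\rho$ has cost $B\ge1$. Suppose
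that $B$ is at most $c$ times the minimum in the theorem. Then
\begin{equation}\label{eq:small}
\delta^4\gamma_*B^2\lesssim c^2,\qquad\delta^4dB\lesssim c .
\end{equation}

We first pass to a model with independent coordinates. Take $m=100B$ machines
with Poisson$(2n)$ observations each. Ask each whether it has at least $n$, and
run the procedure on random subsamples of size $n$ from those that do. The
procedure contacts at most $B$ machines, and each machine qualifies with
probability at least $1/2$. By Chebyshev's inequality the simulation fails with
probability at most $0.02$. It uses at most $101B$ bits.

Let $\theta$ be uniform on $\{\pm1\}^K$. Under $p_\theta$ the counts $(N^+,N^-)$
of the symbols $2k-1,2k$ in a machine are independent Poisson variables with
means $2\lambda(1\pm\eps\theta_k)$. Put $Z=N^+-N^-$ and
$s=\tanh(Z\artanh\eps)$, so that $\eps\le|s|\le\eps|Z|$ if $Z\ne0$. We truncate as
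follows. Let $X_{ik}$ be this pair of counts in machine $i$ if $|s|\le1/2$, and
otherwise a blank, on which we set $s=Z=0$. Given $\theta$, the $X_{ik}$ are
independent with laws
\[
\nu_{\theta_k}=(1+\theta_ks)\,\nu,\qquad|s|\le1/2,
\]
where $\nu$ is their marginal law. Off the blank, $\nu_{\pm1}$ is at most twice
the null law, because the density of $\nu$ is at most
$\cosh(Z\artanh\eps)\le2/\sqrt3$.

A blank requires $|Z|\ge2$ and $\eps|Z|>1/2$ before truncation. Since
$\delta\le1$, its probability under either hypothesis is
$\lesssim\eps^4\E Z^2(Z^2-1)\lesssim\delta^4$. The $\chi^2$-divergence of $\nu$
from the null law is at most $\cosh(4\delta^2)-1\lesssim\delta^4$. Let $P$ be the
law of $(\theta,X)$, and let $Q$ make all $X_{ik}$ independent with law $\nu$. By
\eqref{eq:small}, blanks occur with probability $O(c)$, and $Q$ is within
$O(\sqrt c)$ of the null in total variation. We fix all auxiliary randomness,
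including the counts of a leftover symbol. The sequence of answers $\Pi$ is then
a function of the rows $X_1,\dots,X_m$.

\begin{prop}\label{prop:main}
We have $\KL(P_\Pi,Q_\Pi)\lesssim\delta^4\gamma_*(m+\Lambda)\big(H(\Pi)+m\big)$.
\end{prop}

Since $H(\Pi)\le101B$, the right side is $\lesssim\delta^4\gamma_*(B^2+\Lambda B)$.
Moreover $\delta^4\gamma_*\Lambda^2\lesssim1$. For $r\le1$ this is clear from
\eqref{eq:small}. For $r>1$ it follows from $\gamma_*\lesssim r\log d$ and
$\delta^4\lesssim r^{-2}\wedge d^{-1}\le r^{-3/2}d^{-1/4}$. So the divergence is
$O(c)$, and for small $c$ the procedure does not detect $\rho$.

It remains to prove the proposition. We reduce it to the following statement
about one coordinate, which is proved in Section \ref{sec:single}.

\begin{lemma}\label{lem:single}
Fix $\vartheta=\pm1$. Let $U_1,\dots,U_m$ be independent with law
$\nu_\vartheta$, and also conditionally independent given a discrete variable
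$\Pi$. Define the centered variables $\xi_i=s(U_i)/(1+\vartheta s(U_i))$, and put
$\alpha_i=\E(\xi_i\mid\Pi)$, $w_i=\E(\xi_i^2\mid\Pi)$. Then
\[
T:=\sum_{i\ne j}\E\,\alpha_i^2w_j\lesssim
\delta^4\gamma_*(m+\Lambda)\big(I(U_1,\dots,U_m;\Pi)+m/d\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Information quantities refer to $P$. Each answer depends on one row, so
$1\{\Pi=\pi\}=\prod_if_i^\pi(X_i)$ for certain indicator functions $f_i^\pi$.

\emph{Step 1: one machine against the rest.}
The law $Q$ is the product of the marginals of the rows under $P$, and it remains
a product given $\Pi$. The chain rule for $\KL$ therefore gives
\[
\KL(P_\Pi,Q_\Pi)\le\Big(\sum_jH(X_j)-H(X)\Big)-\Big(\sum_jH(X_j|\Pi)-H(X|\Pi)\Big)
=\sum_jI(X_j;\Pi)-H(\Pi).
\]
Given the other rows $X_{-j}$, only the answers of machine $j$ carry entropy.
Expanding answer by answer shows that $\sum_jH(\Pi|X_{-j})\le H(\Pi)$. Thus
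\begin{equation}\label{eq:step1}
\KL(P_\Pi,Q_\Pi)\le\sum_j\big(I(X_j;\Pi)-I(X_j;\Pi|X_{-j})\big).
\end{equation}

\emph{Step 2: one coordinate.}
As in \cite{HLPS}, we reveal the coordinates of the two sides in opposite orders.
Let $W=(X_{j,<k},\theta_{<k},X_{-j,>k})$, which is independent of column $k$. Then
\begin{align*}
I(X_{jk};\Pi|X_{j,<k})&\le I(X_{jk};\Pi|W),\\
I(X_{jk};\Pi|X_{-j},X_{j,<k})&=I(X_{jk};\Pi|X_{-j},X_{j,<k},\theta_{<k})
\ge I(X_{jk};\Pi|X_{-j,k},W).
\end{align*}
The equality holds because $\theta_{<k}$ is independent of $(X,\Pi)$ given the
first $k-1$ columns. The last inequality drops $X_{-j,<k}$, which is independent
of $X_{jk}$ given $(X_{-j,k},W)$. So the right side of \eqref{eq:step1} is at most
$\sum_{j,k}S_{jk}$, where
\[
S_{jk}=I(X_{jk};\Pi|W)-I(X_{jk};\Pi|X_{-j,k},W).
\]

Fix $k$ and write $s_i=s(X_{ik})$. Let $\tilde P$ be the law obtained from $P$ by
replacing $X_{jk}$ with an independent draw from $\nu$. As laws of
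$(X,\theta_{-k})$,
\begin{equation}\label{eq:ratio}
\frac{dP}{d\tilde P}=1+s_jt_j\ge\frac12,\qquad
t_j=\tanh\sum_{i\ne j}\artanh s_i .
\end{equation}
Given $W$ and column $k$, the probability of $\pi$ is a product
$\prod_ig_i(X_{ik})$. For $i\ne j$,
\begin{equation}\label{eq:g}
g_i(x)=\E\big(f_i^\pi(X_i)\mid X_{ik}=x,\ X_{i,>k},\ \theta_{<k}\big).
\end{equation}
Put $a_i=\nu(sg_i)/\nu(g_i)$, evaluated at $\pi=\Pi$. Under $\tilde P$, given
$(\Pi,W)$, the variables $X_{jk}$ and $X_{-j,k}$ are independent, and $s_j,t_j$
have means $a_j$ and $c_j=\tanh\sum_{i\ne j}\artanh a_i$. Computing the
conditional probabilities of $\Pi$ from \eqref{eq:ratio} gives
\[
S_{jk}=\E\log\frac{(1+s_jc_j)(1+a_jt_j)}{1+a_jc_j}.
\]
The term $\E\log(1+a_jc_j)$ is the divergence between the two laws of $(\Pi,W)$,
so it is nonnegative. Under $\tilde P$ the means of $s_jc_j$ and $a_jt_j$ equal
that of $s_jt_j$, which is zero. Using $\log(1+x)\le x$ and \eqref{eq:ratio},
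\begin{equation}\label{eq:S}
S_{jk}\le\tilde\E\big[(1+s_jt_j)(s_jc_j+a_jt_j)\big]
=\tilde\E s_j^2c_j^2+\tilde\E a_j^2t_j^2 .
\end{equation}

\emph{Step 3: conditioning that does not depend on $j$.}
For $|y_i|\le1/2$, $\vartheta=\pm1$ and $z_i=y_i/(1+\vartheta y_i)$ we have
$|\artanh y_i-z_i|\lesssim z_i^2$. Since $|\tanh|\le1$, it follows that
\begin{equation}\label{eq:tanh}
\tanh^2\sum_i\artanh y_i\lesssim\Big(\sum_iz_i\Big)^2+\sum_iz_i^2 .
\end{equation}
In the situation of Lemma \ref{lem:single},
$\E w_j\alpha_i\alpha_{i'}=\E\xi_j^2\xi_i\xi_{i'}=0$ for distinct indices. Hence
\begin{equation}\label{eq:orth}
\sum_j\E\,w_j\Big(\sum_{i\ne j}\alpha_i\Big)^2=T .
\end{equation}

The first term in \eqref{eq:S} is at most $2\E s_j^2c_j^2$. Condition on
$W'_k=(\theta_{\le k},X_{\cdot,>k})$. Column $k$ and $\Pi$ are then as in Lemma
\ref{lem:single}, with $\vartheta=\theta_k$ and with the factors \eqref{eq:g} for
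all machines. Thus $\alpha_i=a_i/(1+\theta_ka_i)$ for $i\ne j$. Let $T'_k$ be the
resulting value of $T$. By \eqref{eq:tanh} and \eqref{eq:orth},
$\sum_j\E s_j^2c_j^2\lesssim\E T'_k$.

For the second term let
$\bar g_i(x)=\E(f_i^\pi(X_i)\mid X_{ik}=x,X_{i,<k},\theta_{>k})$ and
$\bar a_i=\nu(s\bar g_i)/\nu(\bar g_i)$. We have
\[
a_j=\tilde\E(s_j\mid\Pi,W,X_{-j,k}),\qquad
\bar a_j=\tilde\E(s_j\mid\Pi,X_{-j},X_{j,<k},\theta_{-k}).
\]
The second conditioning is finer, so Jensen's inequality gives
$\tilde\E a_j^2t_j^2\le\tilde\E\bar a_j^2t_j^2\le2\E\bar a_j^2t_j^2$. Now condition
on $W''_k=(\theta_{\ge k},X_{\cdot,<k})$. Lemma \ref{lem:single} applies again,
with $\alpha_i=\bar a_i/(1+\theta_k\bar a_i)$ for all $i$; let $T''_k$ be the value
of $T$. By \eqref{eq:tanh} the mean of $t_j^2$ given $\Pi$ is
$\lesssim(\sum_{i\ne j}\alpha_i)^2+\sum_{i\ne j}w_i$. Since
$\bar a_j^2\lesssim\alpha_j^2\le w_j$, \eqref{eq:orth} gives
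$\sum_j\E\bar a_j^2t_j^2\lesssim\E T''_k$.

\emph{Step 4: summation.}
Adding the remaining coordinates of $\theta$ to $W'_k$ or $W''_k$ does not change
the conditional law of $(X_{\cdot k},\Pi)$. By the chain rule,
\[
\sum_kI(X_{\cdot k};\Pi|W'_k)=\sum_kI(X_{\cdot k};\Pi|W''_k)=I(X;\Pi|\theta)\le H(\Pi).
\]
Lemma \ref{lem:single} now bounds $\sum_k\E(T'_k+T''_k)$ as claimed.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm:int}}\label{sec:intub}

We keep the conventions of Section \ref{sec:ub}. For $n\ge2$ the cost
$O(1\vee d/(n^2\rho^4))$ follows from Lemma \ref{lem:tests}(c), and for $n=1$ this
term is not the minimum. So let
$m=\lceil C(1\vee r/(\rho^2\sqrt{\gamma_*}))\rceil$. We give a procedure of cost
$O(m)$. As in \cite{DGKR}, a first group of machines proposes a set of symbols and
a second group tests its probability. By (T1) and (T2) we may assume
\eqref{eq:flat} and $\chi\le C_1r/m$.

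A machine in the first group uses $\beta$ bits to name at most one symbol or
twin. Let $y_k/d$ and $y_{k'}/d$ be the probabilities that it names $k$ and $k'$.
We claim that one can arrange $\zeta^2/\beta\asymp\lambda\gamma_*$ and
\begin{equation}\label{eq:y}
y_{k'}\le1,\qquad x_k(y_k-y_{k'})\ge0,\qquad
y_{k'}-y_k\gtrsim1\wedge\zeta|x_k|\quad\text{if }x_k\le0 .
\end{equation}
Let $h=(\log d)/2$. There are three cases.

If $h\ge C_0(\lambda+h_0)$, the machine reports on a fresh random slot in setting
(B), so $\beta\asymp h$. The twins in a slot are exchangeable, whence
$y_{k'}\le1$. By Lemma \ref{lem:reports} it suffices to show for $x_k\le0$ that
$q_{k'}\ge q_0/2$ for half of the slots containing $k$. Raising $x_k$ to $0$, at
the expense of elements outside the slot, can only decrease $q_{k'}$. After this
the data in the slot have divergence $\lesssim\lambda\sum x_j^2$ from their null
law, the sum being over the other symbols of the slot. By (T1) its mean over slots
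is $\lesssim\lambda\ell\chi\lesssim d^{-1/4}$, which is small for large $C_0$. Under
the null a twin is reported with probability $\ell q_0\ge1/4$, so Markov's and
Pinsker's inequalities give the claim.

Otherwise, if $\lambda\ge1$, then $\gamma_*\asymp1$. We use a random slot in
setting (A), with $\ell=1$ and $\beta=2$. For $x_k\le0$ we have $q_{k'}\ge q_k$, so
$q_{k'}$ is at least half the probability that $k'$ occurs, which gives
$q_{k'}\ge q_0/2$.

In the remaining case $h_0\gtrsim\log d$ and $\lambda\gamma_*\asymp1/\log d$. The
machine sends its first observation, after the replacement by twins. Then
$\zeta=1$, $\beta\asymp\log d$, $y_k=(1+x_k)/2$ and $y_{k'}=1/2$.

Let the size of the first group be Poisson with mean $m/\beta$. If it exceeds
$10m/\beta$ we accept at once. Put $t=m/(\beta d)$ and $u=1\wedge t$. The numbers
$R_k,R_{k'}$ of times that $k,k'$ are named are independent Poisson variables with
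means $ty_k,ty_{k'}$. Let $\sigma_k=\sign(R_k-R_{k'})\in\{0,\pm1\}$. The second
group applies Lemma \ref{lem:tests}(b), with $m$ machines each, to the two sets
$A_\pm=\{k:\sigma_k=\pm1\}$.

By \eqref{eq:y}, $x_k\E\sigma_k\ge0$. For $x_k\le0$ write $R_{k'}-R_k$ in
distribution as $V+V'$, with $V'$ Poisson of mean $t(y_{k'}-y_k)$ and $V$
independent, symmetric and unimodal with variance at most $2t$. Then
\[
-\E\sigma_k\ge\PP(|V|<V')\gtrsim\E\Big(1\wedge\frac{V'}{\sqrt{1+t}}\Big)
\gtrsim1\wedge\frac{\E V'}{\sqrt{1+t}}\gtrsim\sqrt{ut}\,\zeta\,(|x_k|\wedge a),
\]
where $a=1/(\zeta(1\vee\sqrt t))$. Since $t\zeta^2\chi\lesssim\gamma_*/d\lesssim1$,
\eqref{eq:F} applies. Hence
\[
v:=\sum_{k:\,x_k\le0}x_k\E\sigma_k\gtrsim\sqrt{ut}\,\zeta d\rho^2,\qquad
\frac{v^2}{du}\gtrsim m\lambda\gamma_*\rho^4\ge\frac{C^2r}{m}.
\]
Also $v\le2du$, because $\PP(\sigma_k\ne0)\le2u$ when $x_k\le0$.

Put $\tilde x_k=x_k\wedge(v/100)$ and $\mu=\sum\tilde x_k\E\sigma_k\ge v$. For
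$x_k>0$ we have $\PP(\sigma_k=-1)\le u$ and so $\E\sigma_k^2\le2u+\E\sigma_k$. Thus
\[
\var\sum_k\sigma_k\tilde x_k\le2du\chi+v\mu/100 .
\]
Moreover $\sum\sigma_kx_k\ge\sum\sigma_k\tilde x_k$ unless $\sigma_k=-1$ for some
$x_k>v/100$, which has probability at most $10^4du\chi/v^2$. Now
$du\chi/v^2\lesssim C^{-2}$ and $\E|A_+\cup A_-|\le du$. So for large $C$, with
probability at least $1/2$, we do not accept at once, $\sum\sigma_kx_k\ge v/2$ and
$|A_+\cup A_-|\le10du$. One of the two sets then has
$\Delta=|p(A)-p_0(A)|\ge v/(4d)$, and
\[
\frac{mn\Delta^2}{p_0(A)+\Delta}\gtrsim\frac mr\cdot\frac{v^2}{du}\gtrsim C^2 .
\]
The second group therefore rejects with high probability. \qed

\section{Technical lemmas}

\subsection{Truncation of Poisson differences}

Recall that $\Lambda=(e+r)^{1/8}$.

\begin{lemma}\label{lem:poisson}
Let $Z$ be the difference of two independent Poisson$(2\lambda)$ variables. There
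are an increasing function $z(h)$, $h\ge h_0$, and a universal $c>0$ such that,
with $Z'=Z1\{|Z|\le z(h)\}$ and $\gamma=\gamma(h)$,
\[
\E(Z-Z')^2\lesssim\lambda e^{-h},\qquad
\E e^{cZ'^2/(\lambda\gamma)}\lesssim1,\qquad
\E Z'^4e^{cZ'^2/(\lambda\gamma)}\lesssim\Lambda\lambda^2\gamma .
\]
\end{lemma}

\begin{proof}
Let $\psi(u)=u\log(1+u/\lambda)$. For some $c_1>0$ and all $u\ge0$,
\begin{equation}\label{eq:tail}
\E Z^21\{|Z|\ge u+1\}\lesssim\lambda e^{-c_1\psi(u)} .
\end{equation}
For $\lambda\ge1$ this follows from Cauchy--Schwarz, $\E Z^4\lesssim\lambda^2$ and
the Chernoff bound. For $\lambda<1$ bound $|Z|$ by a Poisson$(4\lambda)$ variable
$N$, write $\E N^21\{N\ge u+1\}=4\lambda\E(N+1)1\{N\ge u\}$, and argue in the same way.

Define $z$ by $c_1\psi(z-1)=h$. This gives the first claim, and
$(z-1)^2\lesssim\lambda h+h^2/\log^2(e+rh)=h\lambda\gamma$. As $u^2/\psi(u)$ is
increasing, $Z'^2\le2+C\lambda\gamma\,\psi(|Z|-1)$ for $Z\ne0$. By \eqref{eq:tail}
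and $\lambda\gamma\ge1/(4h_0)$, for small $c$,
\[
\E Z^2e^{2cZ'^2/(\lambda\gamma)}\lesssim\lambda e^{4c/(\lambda\gamma)}\le\lambda\Lambda .
\]
The other two claims follow from $e^x\le1+xe^x$, $\Lambda\lesssim\gamma$ and
$x\le e^x$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fisher}}\label{sec:fisher}

Give the machine Poisson$(2n)$ observations. Let it send the original message,
computed from the first $n$ of them, or an extra symbol if it has too few. The
unused observations contribute mean zero to $Z$, so $G_i$ is multiplied by a
factor of at least $1/2$. We may thus assume that the $Z_k$ are independent and
as in Lemma \ref{lem:poisson}, and that the message $Y$ has $b+1$ bits.

For a vector $V$ write $G(V)=\E[\E(V|Y)\E(V|Y)^T]$. This matrix has rank
$\lesssim2^b\wedge d$ and is dominated by $\E VV^T$. If $V$ is $s^2$-subgaussian,
then \eqref{eq:dv} gives, as in \cite{BHO},
\[
\tr G(V)\le2s^2H(Y)\lesssim s^2b .
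\]
The first two facts give $\|G(Z)\|\lesssim\lambda$ and the bounds with
$2^b\wedge d$. Truncating all coordinates at $z(h_1)$ gives
\[
\tr G(Z)\le2\tr G(Z')+2\tr G(Z-Z')
\lesssim\lambda b\gamma(h_1)+\lambda e^{-h_1}(2^b\wedge d)\lesssim\lambda b\gamma(h_1).
\]

For the Frobenius norm write $Z=\sum_{j\ge0}Z^{(j)}$. Here $Z^{(0)}$ keeps the
coordinates of size at most $z(h_0)$, and $Z^{(j)}$ those of size in
$(z(2^{j-1}h_0),z(2^jh_0)]$. These vectors have independent symmetric coordinates,
so by Lemma \ref{lem:poisson}
\[
\|G(Z^{(j)})\|_F^2\le\|G(Z^{(j)})\|\tr G(Z^{(j)})
\lesssim\lambda e^{-2^{j-1}}\cdot\lambda b\,2^j\gamma(h_0).
\]
The quantity $\|G(V)\|_F^{1/2}$ is the Schatten $4$-norm of the matrix with columns
$\PP(Y=y)^{1/2}\E(V|Y=y)$. It therefore satisfies the triangle inequality in $V$,
and summing over $j$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:single}}\label{sec:single}

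Let $\xi=s/(1+\vartheta s)$, so $|\xi|\le2\eps|Z|$. Put
$v=\nu_\vartheta(\xi^2)\lesssim\delta^2$, $\eta=\delta^2\gamma_*$ and
$\tau=C\Lambda\delta^2\ge v$. Split $\xi=\xi'+\xi''$ according to whether
$|Z|\le z(\log(e+d))$. Let $\mu_i$ be the law of $U_i$ given $\Pi$, and
\[
\kappa_i=\KL(\mu_i,\nu_\vartheta)+\eta^{-1}\big(\mu_i(\xi''^2)+\nu_\vartheta(\xi''^2)\big),
\qquad\kappa=\sum_i\kappa_i .
\]
Since $\nu_\vartheta$ is at most twice the null law where $\xi\ne0$, Lemma
\ref{lem:poisson} applies. It gives $\E\kappa\lesssim I(U_1,\dots,U_m;\Pi)+m/d$. It
also shows that $\xi'$, centered, is $O(\eta)$-subgaussian, and that $\xi'^2$,
centered, has log moment generating function $\lesssim x^2\tau\eta$ for
$|x|\le c/\eta$. By the variational formula,
\[
\alpha_i^2\lesssim\eta\kappa_i,\qquad
|w_i-v|\lesssim\sqrt{\tau\eta\kappa_i}+\eta\kappa_i .
\]
Write $w_i-v=l_i+e_i$ with $e_i=(w_i-2\tau)_+$. As $|l_i|\le2\tau$, and
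$w_i-v>\tau$ when $e_i>0$, we obtain
\begin{equation}\label{eq:le}
l_i^2\lesssim\tau\eta\kappa_i,\qquad e_i\lesssim\eta\kappa_i .
\end{equation}

Next, $\alpha_i^2\lesssim\delta^2+e_i$. If $r\le1$ or $w_i>4\tau$, this follows from
$\alpha_i^2\le w_i$. Otherwise we use that nonzero values of $|\xi|$ are at least
$2\eps/3$, so that
$\alpha_i^2\lesssim w_i^2/\eps^2\lesssim\Lambda^2\lambda\delta^2\lesssim\delta^2$.
Hence $\alpha_i^2\lesssim(\alpha_i^2\wedge\delta^2)+e_i$.

By the two independence assumptions, $\E(w_i-v)(w_j-v)=0$ for $i\ne j$. With
$l=\sum l_i$,
\[
\sum_{i\ne j}(w_i-v)(w_j-v)=l^2-\sum_il_i^2+\sum_{i\ne j}e_i(2l_j+e_j),
\]
and $2l_j+e_j\ge w_j-2v$. Taking expectations and using \eqref{eq:le},
\begin{equation}\label{eq:cancel}
\E l^2+\E\sum_{i\ne j}e_iw_j\le\E\sum_il_i^2+2mv\,\E\sum_ie_i
\lesssim(\tau+m\delta^2)\eta\,\E\kappa .
\end{equation}
Finally let $A=\sum_i(\alpha_i^2\wedge\delta^2)\lesssim m\delta^2\wedge\eta\kappa$. Then
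\[
T\lesssim\E\sum_{i\ne j}e_iw_j+\E A\Big(mv+l+\sum_je_j\Big).
\]
By $Al\le A^2+l^2$, \eqref{eq:le} and \eqref{eq:cancel}, every term is
$\lesssim(\tau+m\delta^2)\eta\,\E\kappa$. \qed

\subsection{Proof of Lemma \ref{lem:reports}}\label{sec:reports}

(a) Let $N_k,N_{k'}$ be the counts of $k,k'$, let $\Gamma=N_{k'}-N_k$, and let $E$ be
the event that $k'$ is reported. Exchanging the two counts gives
$q_k=\E1_E(1+x_k)^\Gamma$. Since $\Gamma\ge0$ on $E$, the first claim follows. For
the second it suffices to show $\PP(E,\Gamma\ge c\zeta)\gtrsim\PP(E)$.

In setting (A), condition on $t=N_k+N_{k'}$ and on the other counts. Then $N_{k'}$
is binomial with success probability at least $1/2$. Both $\Gamma$ and the
conditional probability of $E$ increase with $N_{k'}$. By Chebyshev's association
inequality, $\PP(E,\Gamma\ge\sqrt t/2\mid t)\gtrsim\PP(E\mid t)$. On $E$ we have
$t\ge1$, which settles $\lambda\le200$. For larger $\lambda$ we have $\ell=1$ and
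$\PP(E)\ge1/8$, while $\PP(t<\lambda/4)\le8/\lambda\le1/25$.

In setting (B), some twin is reported with probability $\ell q_{k'}\ge1/8$. Let
$z=\lfloor\zeta/8\rfloor$. For large $C_0$ both $z$ and $z/\lambda$ are large, and
$z\le n$. So $\PP(N_k>z/2)\le\lambda/z\le1/32$. A given twin occurs at least $z$
times with probability at least $(\lambda/(2z))^ze^{-\lambda}\ge e^{-h/4}$.
Multinomial counts are negatively associated, so no twin does so with probability
at most $\exp(-\ell e^{-h/4})\le1/32$. Hence with probability at least
$\ell q_{k'}/2$ a twin is reported whose count is at least $N_k+z/2$. The claim
follows from the exchangeability of the twins.

(b) The variance of a linear function $\sum v_kY_k$ of the indicators of one slot is
at most $\sum v_k^2q_k$. Ties are broken independently in different slots. So it
suffices to prove that $\var\sum F_s\le4\sum\var F_s$ when $F_s$ depends only on
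which observations fall in slot $s$, and where. This is of the same type as the
inequality for permutations in \cite{CLL}.

For one observation, shift $F_s$ so that it vanishes off slot $s$. All slots but at
most one have mass at most $1/2$, and for those $\E F_s^2\le2\var F_s$. Their
supports are disjoint, so the inequality follows. Equivalently, the conditional
expectations $P_s$ associated with the slots satisfy $\sum P_s\preceq4\,\mathrm{Id}$
on centered functions. For $n$ observations, the conditional expectation acts on a
Hoeffding component of order $t\ge1$ as
$P_s^{\otimes t}\preceq P_s\otimes\mathrm{Id}$. So the same operator bound holds. \qed

\subsection{Three elementary tests}

\begin{lemma}\label{lem:tests}
For every $\alpha>0$ there is a $C$ such that the following problems have tests with
both errors at most $\alpha$.
\begin{enumerate}[label=(\alph*)]
\item A vector $q\in[0,1]^N$ is split into blocks. For each block we observe
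$M\ge2$ i.i.d.\ vectors whose mean is that block and whose covariance matrix is
at most four times the diagonal matrix of the mean. The blocks are independent and
$Mq_0\sqrt N\ge1$. We test $q\equiv q_0$ against $\|q-q_0\|^2\ge Cq_0\sqrt N/M$.
\item For a known set $A$, $m\ge C$ machines send one bit each. We test $p=p_0$
against $mn\Delta^2\ge C(p_0(A)+\Delta)$, where $\Delta=|p(A)-p_0(A)|>0$.
\item For $n\ge2$ and even $d$, $m\ge C$ machines send one bit each, without shared
randomness. We test $p=p_0$ against $\|p-p_0\|_1\ge\rho$, where
$\rho^2\ge C\sqrt d/(n\sqrt m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In each block average $\langle Y_i-q_0,Y_j-q_0\rangle$ over pairs $i\ne j$ of
observed vectors, and sum over the blocks. The mean is $\Delta^2=\|q-q_0\|^2$. By the
variance formula for U-statistics, the variance is
$\lesssim(q_0+\Delta)\Delta^2/M+(Nq_0^2+\Delta^2)/M^2$. Under the alternative
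$M^2\Delta^2\ge C$, so Chebyshev's inequality applies.

For (b) and (c), note that $m$ independent bits distinguish a known mean $g$ from all
means at distance at least $\beta$ if $m\beta^2/(g+\beta)$ is large.

(b) Keep each observation in $A$ with probability $1/2$, and put $a=p_0(A)/2$. A
machine tells whether it has kept at least $t=1\vee\lceil na\rceil$ observations.
The derivative of $x\mapsto\PP(\mathrm{Bin}(n,x)\ge t)$ is
$n\PP(\mathrm{Bin}(n-1,x)=t-1)$. If $na\ge1$, Stirling's formula shows that it is
$\gtrsim\sqrt{n/a}$ for $|x-a|\le\frac12\sqrt{a/n}$, so
$\beta\gtrsim1\wedge\Delta\sqrt{n/a}$. If $na<1$, then $g\le na$ and
$\beta\gtrsim1\wedge n\Delta$. Both bounds suffice.

(c) Let $S$ be the number of equal pairs in a local sample and $\mu=\binom n2/d$. The
machine sends $Y=1\{S>\mu\}$, so $\E_0Y\le\pi:=1\wedge\mu$. As in \cite{DGPP} we reduce
to a least favourable alternative by majorization. The mean of a Schur-convex function
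of multinomial counts is Schur-convex in $p$ \cite{R}, and $Y$ is such a function. The
sum of the $j$ largest entries of $p$, minus $j/d$, is concave in $j$ with maximum at
least $\rho/2$. It is thus at least $\rho/4$ at $j=d/2$, and $p$ majorizes $p_\theta$
for all $\theta\in\{\pm1\}^{d/2}$ and $\eps\le\rho/2$. So it suffices to bound
$\E_{p_\theta}Y$ from below. Choose $\eps$ such that $\Delta:=\eps^2\sqrt\mu$ equals
$C'/\sqrt m$, where $C'$ is large but small compared with $\sqrt C$.

The mean $\E_{p_\theta}Y$ depends neither on $\theta$ nor on the pairing of the symbols.
Averaging the likelihood ratio over both gives
\[
1+\frac{d}{d-1}\eps^2(S-\mu)+R,\qquad
\E_0R=0,\qquad\E_0R^2\le\sum_{t\ge4}\binom nt\E\omega^t\lesssim\Delta^4,
\]
with $\omega$ as in Section \ref{sec:lb}. Under $p_0$ we have $\var S\ge\mu/2$ and
$\E_0(S-\mu)^4\lesssim\mu+\mu^2$. For the latter, note that a product of centered
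coincidence indicators has mean zero unless every edge of its multigraph lies on a
cycle; the remaining terms contribute $O(\mu+\mu^2+n^3/d^2+n^4/d^3)$. H\"older's
inequality now gives $\E_0Y(S-\mu)=\frac12\E_0|S-\mu|\gtrsim\sqrt{\mu\pi}$. Hence
\[
\E_{p_\theta}Y-\E_0Y\ge\sqrt\pi\,\big(c\Delta-O(\Delta^2)\big)\gtrsim\Delta\sqrt\pi .
\]
Since $\Delta\le\sqrt\pi$, we obtain $m\beta^2/(g+\beta)\gtrsim m\Delta^2=C'^2$.
\end{proof}

\end{document}
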